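\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\oR}{{\mathbb R}}
\newcommand{\oV}{{\mathbb V}}
\newcommand{\oC}{{\mathbb C}}
\newcommand{\oW}{{\mathbb W}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\thesection}{\Roman{section}}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}}

\begin{document}

\begin{center}
{\Large\bf Reconstruction and the global nature of quasilocality in quantum field theory with a fundamental length}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We find necessary and sufficient causality conditions for Soloviev's reconstruction theorem. For a scalar field localizable at the scale $\ell$, we prove that quasilocality with the same $\ell$ on the primitive invariant domain is equivalent to each of four properties: quasilocality with an unspecified length, quasilocality of the Wightman functionals with the length $10\ell/3$, symmetry of the analytic Wightman functions, and faster than Gaussian decrease of the smoothed commutators. If the growth in momentum space is measured by the energy, then $10/3$ can be replaced by $2$. Explicit models show that the factor $2$ and the Gaussian threshold are optimal. They also show that the operator and functional forms of quasilocality are not equivalent with a common length.
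\end{abstract}

\section{Introduction}

Wightman's reconstruction theorem~\cite{SW} translates the axioms for a quantum field into properties of its vacuum expectation values, and the translation works in both directions. If the expectation values grow exponentially in momentum space, then the test functions are analytic, and several substitutes for local commutativity compete with one another. Iofa and Fainberg~\cite{IF} required the analytic Wightman functions to be symmetric. Fainberg and Soloviev~\cite{FS78} required the commutator to be carried by a complex neighborhood of the light cone. They proved that this condition, called quasilocality, implies the symmetry. Br\"uning and Nagamachi~\cite{BN} used another carrier condition, and asymptotic commutativity~\cite{FS92} asks only for a fall-off in spacelike directions.

Soloviev~\cite{S} proved a reconstruction theorem for the formulation given in~\cite{I}. It derives quasilocality of the field with a length $\ell$ from quasilocality of the Wightman functionals with the same length. The converse obtained there doubles the length. It also needs an extended domain $D_\ell$, which is not invariant under the field or the Lorentz group. Thus the two conditions are not shown to be equivalent, and the content of causality on the primitive domain is left undetermined.

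We prove an equivalence on the primitive domain and weaken the causality hypothesis to a fall-off property that involves no length. Lorentz invariance and the spectral condition then force the commutator to be carried by the neighborhood of the light cone whose size is the localization length. In particular, the Iofa--Fainberg symmetry implies quasilocality. We also disprove the simplest conceivable statement, in which all conditions hold with a single length.

The local prototypes of our result are the theorem on the global nature of local commutativity~\cite{SW} and the theorem of Borchers and Pohlmeyer~\cite{BP}, by which a sufficiently fast pointwise decrease of the commutator at Jost points forces locality. We borrow from this circle of ideas the use of dilated Jost configurations. Continuation along complex boost orbits is also a classical device, see~\cite{BEG}. As stressed in~\cite{S99}, a decrease of the \emph{smoothed} commutator is a different condition and need not imply locality even for tempered fields. We determine the rate at which it does. The doubling of the length was found in~\cite{I} for the field $:\!\exp g\phi^2\!:$ by a direct computation, whose contour deformation we use in Sec.~V.

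Section~II states the results and Sec.~III prepares the analytic tools. In Sec.~IV we derive the symmetry from the fall-off, and in Sec.~V we derive carrier estimates from the symmetry. These results are combined in Sec.~VI. The models are constructed in Sec.~VII, with one computation deferred to the Appendix. Section~VIII lists what remains open.

\section{Basic definitions and the main result}

We follow the notation of~\cite{S} and write $\|\cdot\|$ for the Euclidean norm. For $O\subset\oR^d$, let $\tilde O^l$ be the union of the polydiscs of radius $l$ centered in $O$. The space $A_\ell(O)$, $0<\ell\le\infty$, consists of the holomorphic functions on $\tilde O^\ell$ with finite norms
$$
\|f\|_{O,l,N}=\sup_{z\in\tilde O^l}(1+\|z\|)^N|f(z)|,\qquad l<\ell,\quad N=0,1,\dots.
$$
In $A_{\ell_1,\ell_2}$, two groups of variables have different radii. A functional on $A_\infty(\oR^d)$ extends continuously to $A_\ell(O)$ if and only if it is bounded by one of these norms. We put $\oV=\{\xi\in\oR^4\colon\xi^2>0\}$, with upper component $\oV^+$, and
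$$
\oW=\{(x,x')\colon x-x'\in\oV\},\qquad V_{(k)}=\{\xi\in\oR^{4(n-1)}\colon\xi_k\in\oV\}.
$$

Throughout, $\{\mathcal W_n\}$ satisfies conditions (a.1)--(a.6) of~\cite{S}. That is, $\mathcal W_n\in A'_\infty(\oR^{4n})$, and hermiticity, positivity, Poincar\'e invariance, the spectral condition and the cluster property hold. In the variables $\xi_j=x_j-x_{j+1}$ we write $W_n$. Let $T_{n,k}$ be the difference between $W_n$ and the functional obtained from it by transposing $x_k$ and $x_{k+1}$. The remaining conditions of~\cite{S} are
\begin{itemize}
\item[] (a.7.1)$_\ell$: every $W_n$ extends continuously to $A_\ell(\oR^{4(n-1)})$;
\item[] (a.7.2)$_\ell$: every $T_{n,k}$ extends continuously to $A_\ell(V_{(k)})$.
\end{itemize}

By Theorem~1 of~\cite{S}, the $\mathcal W_n$ are the expectation values of a hermitian scalar field $\varphi$ with vacuum $\Psi_0$. Its primitive invariant domain $D$ is spanned by $\Psi_0$ and the vectors
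\begin{equation}
\int g(x_1,x_1-x_2,\dots,x_{m-1}-x_m)\,\varphi(x_1)\cdots\varphi(x_m)\Psi_0\,dx
\label{vec}
\end{equation}
with $g\in A_\infty(\oR^{4m})$. Let $D_0\subset D$ be spanned by $\Psi_0$ and the vectors $\varphi(f_1)\cdots\varphi(f_m)\Psi_0$. Under (a.7.1)$_\ell$, Theorem~2 of~\cite{S} and its corollary define $\varphi(f)$, $f\in A_{\ell/2}(\oR^4)$, on the larger domain $D_\ell$ obtained by allowing $g\in A_{3\ell/2,\ell}(\oR^4\times\oR^{4(m-1)})$. The vectors $\varphi(f)\Psi$ depend continuously on $g$, and $A_\infty$ is dense in this space. We have $D\subset D_{\ell'}\subset D_\ell$ for $\ell'>\ell$.

We call $\varphi$ \emph{$\ell$-quasilocal on a domain} if, for all $\Phi,\Psi$ in that domain, the functional $\langle\Phi,[\varphi(x),\varphi(x')]\Psi\rangle$ extends continuously to $A_{\ell/2}(\oW)$. Theorem~3 and Sec.~VI of~\cite{S} state that, under (a.7.1)$_\ell$,
\begin{equation}
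\text{(a.7.2)}_\ell\ \Longrightarrow\ \text{$\varphi$ is $\ell$-quasilocal on $D_\ell$}\ \Longrightarrow\ \text{(a.7.2)}_{2\ell}.
\label{old}
\end{equation}

We need two more causality conditions. The first is the Iofa--Fainberg symmetry, whose precise form is given after Lemma~1.
\begin{itemize}
\item[(S)] The analytic Wightman functions are invariant under every transposition $x_k\leftrightarrow x_{k+1}$ near distant equal-time configurations.
\end{itemize}
For the second, let $\varphi_s(x)$ be $\varphi$ smeared with the Gaussian $(4\pi s)^{-2}e^{-\|\cdot-x\|^2/4s}$, and put
\begin{gather*}
T^s(x)=\langle\Psi_0,\varphi_s(x_1)\cdots[\varphi_s(x_k),\varphi_s(x_{k+1})]\cdots\varphi_s(x_n)\Psi_0\rangle,\\
d(x)=\min_{i<j}\bigl(|\mathbf x_i-\mathbf x_j|-|x_i^0-x_j^0|\bigr).
\end{gather*}
\begin{itemize}
\item[(G)] For all $n$, $k$, $\epsilon>0$ and $A>0$, there are $s\in(0,1/A)$ and $C$ such that
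\begin{equation}
|T^s(x)|\le Ce^{-A\,d(x)^2}\qquad\text{whenever }d(x)\ge\epsilon\|x\|.
\label{G}
\end{equation}
\end{itemize}
This condition involves only configurations in which all points are mutually spacelike.

\head{Theorem 1:} {\it Let (a.1)--(a.6) and (a.7.1)$_\ell$ hold. Then the following are equivalent:
\begin{itemize}
\item[(i)] $\varphi$ is $\ell$-quasilocal on $D_{6\ell}$;
\item[(ii)] $\varphi$ is $\ell$-quasilocal on $D$;
\item[(iii)] $\varphi$ is $\infty$-quasilocal on $D_0$;
\item[(iv)] (a.7.2)$_{10\ell/3}$ holds;
\item[(v)] (a.7.2)$_\infty$ holds;
\item[(vi)] (S) holds;
\item[(vii)] (G) holds.
\end{itemize}}

We write $(W_n,f)=(\hat W_n,\check f)$, where $\check f(q)=\int f(\xi)e^{-i\sum q_j\cdot\xi_j}d\xi$. For a Lipschitz function $\omega$, let
$$
|u|_{\omega,N}=\max_{|\kappa|\le N}\sup_q(1+\|q\|)^Ne^{\omega(q)}|\partial^\kappa u(q)|,
$$
where $q$ ranges over the points within distance $1$ of the product of closed forward cones. We say that $\hat W_n$ has \emph{growth} $\omega$ if it is bounded by one of these seminorms. By the Fourier description of $A_\ell$ (\cite{I}, Sec.~III), condition (a.7.1)$_\ell$ means that each $\hat W_n$ has growth $l|q|_1$ for some $l<\ell$. Here $|q|_1$ is the sum of the moduli of all components. This norm is not rotation invariant, and it is natural to consider also the stronger condition
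\begin{itemize}
\item[] (E)$_\ell$: each $\hat W_n$ has growth $l\sum_jq_j^0$ for some $l<\ell$.
\end{itemize}

\head{Theorem 2:} {\it If (E)$_\ell$ holds, then the conditions of Theorem~1 are also equivalent to (a.7.2)$_{2\ell}$ and to $\ell$-quasilocality on $D_{5\ell/4}$.}

\head{Theorem 3:} {\it There are theories satisfying (a.1)--(a.6) with each of the following properties.
\begin{itemize}
\item[(a)] For given $\ell'<2\ell$, condition (E)$_\ell$ holds and $\varphi$ is $\ell$-quasilocal on $D_\ell$, but (a.7.2)$_{\ell'}$ fails.
\item[(b)] For given $\ell$, condition (a.7.1)$_\ell$ and (i)--(vii) hold, but (a.7.2)$_{2\ell}$ fails. Hence $\varphi$ is not $\ell$-quasilocal on $D_\ell$.
\item[(c)] For given $A$, the field is tempered and satisfies~\eqref{G} for all $n,k,\epsilon$ with some $s<1/A$, but (i)--(vii) fail.
\end{itemize}}

By (a), the factor $2$ is optimal both in Theorem~2 and in~\eqref{old}, and the first implication in~\eqref{old} cannot be reversed. By (b), $D_{6\ell}$ cannot be replaced by $D_\ell$ in Theorem~1. That $D$ cannot replace $D_\ell$ was asserted in~\cite{S} without an example. Theorem~1 shows that such a replacement costs no more than a universal factor in the length.

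\head{Corollary 1:} {\it A tempered field satisfying (a.1)--(a.6) and (G) is local.}

\head{Corollary 2:} {\it Let $0\le\beta<1$. For fields satisfying (a.1)--(a.6) and (a.7.1)$_\ell$, asymptotic commutativity over the Gelfand--Shilov space $S^\beta$ implies (i)--(vii) if and only if $\beta\ge1/2$.}

\medskip
The range $\beta<1/2$ has appeared before, for twist deformed fields~\cite{S14}, which are not Lorentz covariant.

\section{The analytic Wightman functions}

We fix $n$ and $k$ and write $W=W_n$, $T=T_{n,k}$. The constants $C$ and $N$ may change from line to line. The real and imaginary parts of the scalars $\rho,\sigma,\theta,\vartheta$ carry the subscripts $1$ and $2$. We denote by $e_0,\dots,e_3$ the standard basis and by $\Lambda(\theta)$ the boost with rapidity $\theta$ along a unit spatial vector $\mathbf n$. Unless otherwise stated, $\mathbf n=e_1$.

For $L$ large enough, the Laplace transform $W(z)=(\hat W,e^{-i\sum q_j\cdot z_j})$ is holomorphic and polynomially bounded in the tube
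$$
\mathcal T=\{z\colon-\Im z_j\in Le_0+\oV^+\text{ for all }j\}.
$$
It has a single-valued invariant extension to $\mathcal T^{\rm ext}=L_+(\oC)\mathcal T$. Indeed, let $z,\Lambda z\in\mathcal T$. By the lemma in the Bargmann--Hall--Wightman theorem (\cite{SW}, Sec.~2-4), there is a path $\Lambda_t$ from $1$ to $\Lambda$ such that $\Lambda_tz$ stays in the ordinary tube. For large $R$, the path $R\Lambda_tz$ lies in $\mathcal T$, where the Lorentz generators annihilate $W$. So $W(R\Lambda z)=W(Rz)$ for large $R$, and by analyticity also for $R=1$.

We use the \emph{centered variables}
$$
\zeta=z_k,\qquad \zeta'_{k\pm1}=z_{k\pm1}+z_k/2,\qquad\zeta'_j=z_j\quad(|j-k|>1),
$$
omitting those that do not exist. The transposition becomes $\pi(\zeta,\zeta')=(-\zeta,\zeta')$. With $q_0=q_n=0$, $Q=(q_{k-1}+q_{k+1})/2$ and $q'=(q_j)_{j\ne k}$, we have $\sum q_j\cdot z_j=(q_k-Q)\cdot\zeta+q'\cdot\zeta'$. In these variables, let
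\begin{gather*}
Z(\rho,\sigma)=(\rho e_1,\sigma e_2,\dots,\sigma e_2),\\
I_y(\rho,\sigma)=W\bigl(Z(\rho,\sigma)+y\bigr)-W\bigl(\pi(Z(\rho,\sigma)+y)\bigr),\qquad\|y\|\le1.
\end{gather*}

\head{Lemma 1:} {\it Let $c=2L+10$. The function $I_y$ is holomorphic near each of the following sets and polynomially bounded on them:
\begin{itemize}
\item[(1)] $\sigma\ge\rho\ge c$, both real;
\item[(2)] $\sigma$ real, $\rho_1\ge c$, $|\rho|\le\sigma/8$;
\item[(3)] $\rho=c+z$, $\sigma=\rho^2$, $|\arg z|\le\pi/6$.
\end{itemize}

Proof:} Let $\Lambda_0\in L_+(\oC)$ be the boost with $e_2\mapsto-ie_0$ and $e_0\mapsto-ie_2$. Apply $\Lambda(\mp i\alpha)\Lambda_0$, where $0<\alpha<\pi/2$, to $Z(\pm\rho,\sigma)$. The negatives of the imaginary parts of $\zeta$ and $\zeta'_j$ become
$$
\rho_1\sin\alpha\,e_0\mp\rho_2\cos\alpha\,e_1\qquad\text{and}\qquad\sigma_1\cos\alpha\,e_0\pm\sigma_2\sin\alpha\,e_1 .
$$
These transformations are unitary on $\oC^4$. Hence both perturbed points are mapped into $\mathcal T$ if the two numbers
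$$
\rho_1\sin\alpha-|\rho_2|\cos\alpha,\qquad
\sigma_1\cos\alpha-|\sigma_2|\sin\alpha-\tfrac12(\rho_1\sin\alpha+|\rho_2|\cos\alpha)
$$
are at least $c/2$. In case (1), take $\alpha=\pi/6$. In case (2), take $\cos\alpha=2\rho_1/\sigma$, so that $\sin\alpha\ge3/4$ and $|\rho_2|\cos\alpha\le\rho_1/4$. In case (3), take $\alpha=\pi/6$ and use $\Re(\rho^2e^{\pm i\pi/6})\ge c|z|+c^2\sqrt3/2$. The lemma follows.

\medskip
The precise meaning of (S) is that, for all $n$ and $k$, the functions $W$ and $W\circ\pi$ coincide near the points $Z(\rho,\sigma)$, $\sigma\ge\rho\ge c$. This set is connected, so coincidence near one such point suffices. In particular, (S) does not depend on the choice of $L$.

We call a triple $(l,b,b')$ \emph{admissible} if $\hat W$ has growth $(1-\epsilon)\omega$ for some $\epsilon>0$, where
$$
\omega(q)=lq_k^0+\sum_{j\ne k}\bigl(bq_j^0+b'|\mathbf q_j|\bigr).
$$
Under (E)$_\ell$, the triple $(l,l,0)$ is admissible for some $l<\ell$.

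\head{Lemma 2:} {\it Under (a.7.1)$_\ell$, the triples $(2l,l,\sqrt3\,l)$ and $(l,(2+\sqrt6)l,0)$ are admissible for some $l<\ell$.

Proof:} Let $\hat W$ have growth $l_0|q|_1$, and let $l_0<l<\ell$. By invariance, $\hat W$ has growth $l_0|\Lambda q|_1$ for every $\Lambda\in L_+^\uparrow$. It suffices to find, for each $q\in(\bar\oV^+)^{n-1}$, a $\Lambda$ with $l|\Lambda q|_1\le\omega(q)$. Indeed, then $l_0|\Lambda\,\cdot|_1\le(1-\epsilon)\omega$ in a conic neighborhood of $q$, with $\epsilon$ independent of $q$. Finitely many such neighborhoods cover the cone, and a partition of unity homogeneous at infinity gives admissibility.

Rotate $\mathbf q_k$ to the positive first axis. Then $|q_k|_1\le2q_k^0$ and $|q_j|_1\le q_j^0+\sqrt3|\mathbf q_j|$, which gives the first triple. Next put $q^\pm=q^0\pm q^1$ and apply the boost $q^\pm\mapsto\lambda^{\mp1}q^\pm$, where $\lambda=q_k^+/q_k^0\in[1,2]$ ($\lambda=1$ if $q_k=0$). Since $q_k^+q_k^-\le(q_k^0)^2$, the norm of $q_k$ becomes $q_k^0$. That of $q_j$ becomes at most
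$$
2(q_j^0+|q_j^1|)+|q_j^2|+|q_j^3|\le(2+\sqrt6)q_j^0 .
$$
This gives the second triple and proves the lemma.

\medskip
Fix an admissible triple, and put $b_{k\pm1}=b+l/2$ and $b_j=b$ otherwise. For $g(\xi')$ with $\check g\in C_0^\infty$, define
$$
w_g(\zeta)=\bigl(\hat W,e^{-i(q_k-Q)\cdot\zeta}\check g(q')\bigr).
$$
The growth condition gives
\begin{equation}
|w_g(\zeta)|\le C(1+\|\zeta\|)^N|\check g|_{\omega_1,N}\quad\text{for }\Im\zeta=-le_0,
\label{w1}
\end{equation}
where $\omega_1(q')=\sum_{j\ne k}(b_jq_j^0+b'|\mathbf q_j|)$. Since $w_g(\Lambda\zeta)=w_{g\circ\Lambda}(\zeta)$, the function $w_g$ is holomorphic near the closure of
$$
\mathcal U=\{\zeta\colon-\Im\zeta\in\oV^+,\ (\Im\zeta)^2>l^2\}.
$$
If $\Im\zeta=-\lambda\Lambda e_0$ with $\lambda\ge l$, then $\lambda\|\Lambda\|\le C\|\zeta\|$. Estimating in the rest frame of $\Im\zeta$, we therefore obtain
\begin{equation}
|w_g(\zeta)|\le C\|\check g\|_{C^N}e^{C\|\zeta\|},\qquad\zeta\in\mathcal U,
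\label{w2}
\end{equation}
where $C$ depends on $g$ only through a compact set containing the support of $\check g$.

We shall twice use a standard consequence of the Phragm\'en--Lindel\"of principle. A bounded holomorphic function in a right half-plane vanishes if it decreases along the real axis faster than every exponential.

\section{From Gaussian decrease to symmetry}

\head{Theorem 4:} {\it Condition (G) implies (S).

Proof:} Fix a real $y$ with $\|y\|\le1$. The positive constants $c_j$ below do not depend on $A$ or $\sigma$.

{\it Step 1.} We show that, for every $A$ and all large $\sigma$,
\begin{equation}
|I_y(\rho,\sigma)|\le C_Ae^{-A\sigma^2}\qquad\text{for }\sigma/20\le\rho\le\sigma/8.
\label{step1}
\end{equation}
Let $x$ be the configuration with $x_1=0$ and differences $\xi$ given by $Z(\rho,\sigma)+y$. We have $\|x\|\le\sigma/c_1$, and $d\ge c_1\sigma$ on the ball of radius $c_1\sigma$ about $x$. This ball lies in a cone $d\ge\epsilon\|\cdot\|$ with fixed $\epsilon$. For $A\ge2$, let $s_0<1/A$ be provided by (G). For $s>s_0$, the function $T^s$ is the convolution of the polynomially bounded function $T^{s_0}$ with the Gaussian of parameter $s-s_0$. Splitting the integral at the boundary of the ball, we get
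\begin{equation}
|T^s(x)|\le C_Ae^{-c_2A\sigma^2},\qquad s_0\le s\le2s_0.
\label{smallT}
\end{equation}

We now extrapolate to $s=0$. The first term of $T^s(x)$ is $(\hat W,e^{-iq\cdot\xi-s\mathcal B(q)})$, where $\mathcal B(q)=\sum_{j=1}^n\|q_j-q_{j-1}\|^2$. Take $\mathbf n=(e_1+e_2)/\sqrt2$. For real $\theta$, Lorentz invariance shows that this term equals
\begin{equation}
\bigl(\hat W,e^{-iq\cdot\Lambda(\theta)\xi-s\mathcal B_\theta(q)}\bigr),\qquad\mathcal B_\theta(q)=\mathcal B(\Lambda(-\theta)q).
\label{boosted}
\end{equation}
In light-cone coordinates, the coefficients of $\mathcal B$ are multiplied by $e^{\pm2\theta}$ or $1$. So $\Re\mathcal B_\theta$ is positive definite for $|\theta_2|<\pi/4$, and the equality persists there. Put $\theta=-i\pi/8$. Then
$$
-\Im\Lambda(\theta)\xi_j\in c_3\sigma e_0+\oV^+\qquad\text{for all }j.
$$
Thus~\eqref{boosted} makes sense at $s=0$ and equals $W(\xi)$ there.

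Differentiate~\eqref{boosted} $m$ times in $s\in[0,1]$ and substitute $q=p/\sigma$. For $p$ within a bounded complex distance of $(\bar\oV^+)^{n-1}$, the test function is bounded by
$$
C\bigl(c_4(1+\|p\|)/\sigma\bigr)^{2m}e^{-c_5\|p\|}.
$$
By Cauchy's inequalities, so are its $p$-derivatives up to order $N$. We insert a fixed cutoff in $p$ equal to $1$ near the cone. For large $\sigma$, the growth $e^{C\|p\|/\sigma}$ of $\hat W$ is absorbed by $e^{-c_5\|p\|/2}$. The second term of $T^s$ is treated alike, with $\mathbf n=(-e_1+e_2)/\sqrt2$. We obtain $T^0(x)=I_y(\rho,\sigma)$ and
$$
|\partial_s^mT^s(x)|\le C\sigma^N(c_6m/\sigma)^{2m},\qquad0\le s\le1,\quad m\ge1.
$$

Interpolate $s\mapsto T^s(x)$ at the nodes $s_0(1+j/m)$, $0\le j<m$. The moduli of the Lagrange coefficients at $s=0$ have sum at most $(4m)^{m-1}/(m-1)!\le(4e)^m$. The remainder is at most $(2s_0)^m\sup|\partial_s^mT^s|/m!$. Hence, by~\eqref{smallT},
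$$
|I_y(\rho,\sigma)|\le C_A(4e)^me^{-c_2A\sigma^2}+C\sigma^N\left(\frac{2ec_6^2\,m}{A\sigma^2}\right)^m .
$$
Taking $m=\lfloor c_7A\sigma^2\rfloor$ with $c_7$ small gives the bound $C_Ae^{-c_8A\sigma^2}$. Since $A$ is arbitrary, \eqref{step1} follows.

{\it Step 2.} For large real $\sigma$, consider $I_y(c+z,\sigma)$ in the half-disc $\Re z>0$, $|z|<\sigma/10$. By Lemma~1, it is bounded there by $C\sigma^N$. It satisfies~\eqref{step1} on the slit $[\sigma/20,\sigma/10)$. By scaling and Hopf's boundary lemma, the harmonic measure of this slit at a real point $z\in(0,\sigma/20)$ is at least $c_9z/\sigma$. The two-constants theorem gives
$$
|I_y(c+z,\sigma)|\le C_A\sigma^Ne^{-c_9Az\sigma},\qquad0<z<\sigma/20.
$$

{\it Step 3.} By Lemma~1, the function $(1+z)^{-N}I_y(c+z,(c+z)^2)$ is holomorphic and bounded in the sector $|\arg z|<\pi/6$. By Step~2, it is $O(e^{-Az^3})$ on the real axis for every $A$. As a function of $z^3$ it is defined in a half-plane, and hence it vanishes. This holds for all small real $y$, so $W=W\circ\pi$ near $Z(\rho,\rho^2)$. Theorem~4 is proved.

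\section{From symmetry to carriers}

In this section, (S) holds and $(l,b,b')$ is admissible. Fix $\mathbf n$ and put $\zeta_\theta=\rho\Lambda(\theta)\mathbf n=\rho(\sinh\theta,\mathbf n\cosh\theta)$. For $0<\alpha<\pi/2$, let
$$
P_\alpha=\{\rho\colon\rho_1>0,\ \rho_1^2\sin^2\alpha-\rho_2^2\cos^2\alpha>l^2\}.
$$
For $\theta_2=\mp\alpha$, we have $\pm\zeta_\theta\in\mathcal U$ exactly when $\rho\in P_\alpha$. As $\alpha\uparrow\pi/2$, the domains $P_\alpha$ increase to the half-plane $\rho_1>l$.

\head{Theorem 5:} {\it On the set of points $\zeta=\zeta_\theta$ with $\rho_1>l$ and $|\theta_2|<\pi/2$, there is a holomorphic function $F_g$ that equals $w_g(\pm\zeta)$ wherever $\pm\zeta\in\mathcal U$. For every $\alpha$, it is bounded by $Ce^{C\|\zeta\|}$ for $\rho\in P_\alpha$, $|\theta_2|\le\alpha$.

Proof:} By rotation invariance, we may take $\mathbf n=e_1$. Fix $\alpha$ and $1<\nu<\pi/2\alpha$. Let $\oint$ denote integration over the oriented boundary of the strip $|\theta_2|\le\alpha$. Put $\zeta^*_\theta=\zeta_\theta$ on the lower line and $\zeta^*_\theta=-\zeta_\theta$ on the upper line. We claim that
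\begin{equation}
\oint w_g(\zeta^*_\theta)h(\theta)\,d\theta=0,\qquad\rho\in P_\alpha,
\label{moment}
\end{equation}
for every $h$ that is holomorphic near the strip and is $O(\exp(-ae^{\nu|\theta_1|}))$ on it for some $a>0$. By~\eqref{w2}, the integral is holomorphic in $\rho$. So we may assume that $\rho$ is real, $\rho\ge c$ and $\rho\sin\alpha>L$. Choose $\sigma$ with $\sigma\cos\alpha>L+\rho$, and put
$$
\Xi(z')=\oint W\bigl(\zeta^*_\theta,\,z'-i\sigma\Lambda(\theta)e_0\bigr)h(\theta)\,d\theta,\qquad-\Im z'_j\in\bar\oV^+,
$$
where the shift is applied to each $z'_j$. The argument of $W$ is the image under $\Lambda(\theta_1)$ of a point of $\mathcal T$ with norm $O(1+e^{|\theta_1|}\|z'\|)$. Therefore $\Xi$ is continuous, polynomially bounded, and holomorphic in the interior.

By complex Lorentz invariance, the first factor of the integrand equals
$$
W\bigl(\pm\rho e_1,\ \Lambda(-\theta)z'-i\sigma e_0\bigr).
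$$
By (S), transported by $\Lambda_0$, both signs give the same bounded holomorphic function as long as $\Lambda(-\theta)z'$ is small. This is the case in a rectangle $|\theta_1|\le\log(\epsilon/\|z'\|)$, $|\theta_2|\le\alpha$. After applying Cauchy's theorem to it, only its vertical sides and the tails remain. Hence
$$
|\Xi(z')|\le C\exp(-a'\|z'\|^{-\nu})\qquad\text{for small }z',
$$
with $a'>0$. For $v\in(\oV^+)^{n-2}$, the function $t\mapsto\Xi(-iv/t)$ is bounded for $\Re t\ge1$ and decreases faster than every exponential. So it vanishes, and $\Xi\equiv0$. (If $n=2$, then Cauchy's theorem gives $\Xi=0$ at once.)

Integrating $\Xi(\xi')g(\xi')$ over real $\xi'$, we obtain~\eqref{moment} with $\check g$ replaced by $\check ge^{-\sigma Y}$, where $Y=\sum_{j\ne k}q_j\cdot\Lambda(\theta)e_0$. Each power $Y^m$ is a finite sum of polynomials in $q'$ times exponentials in $\theta$, which can be absorbed in $\check g$ and $h$. So the identity also holds with $\check ge^{-\sigma Y}(\sigma Y)^m/m!$. The $C^N$ norms of these functions have sum at most $C\exp(Ce^{|\theta_1|})$. Since $\nu>1$, we may use~\eqref{w2} to sum over $m$, and~\eqref{moment} follows.

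Let $h_0(\theta)=\exp(-\cosh\nu\theta)$ and $\rho\in P_\alpha$. Move the two lines slightly outward and define, integrating over the moved lines,
$$
F_g=\frac1{2\pi i\,h_0(\theta)}\oint\frac{w_g(\zeta^*_{\theta'})h_0(\theta')}{\theta'-\theta}\,d\theta'.
$$
For $\theta$ between an original line and the moved one, the integral over the original lines vanishes by~\eqref{moment}. The residue theorem then gives $F_g=w_g(\pm\zeta_\theta)$. The function $F_g$ is holomorphic in $(\rho,\theta)$, and for fixed $\rho$ the product $F_gh_0$ is bounded on the strip. Since $\nu<\pi/2\alpha$, the Phragm\'en--Lindel\"of principle applies to $F_g\exp(-C|\rho|\cosh\theta/\cos\alpha)$. Together with~\eqref{w2} and $\|\zeta_\theta\|^2=|\rho|^2\cosh2\theta_1$, it gives the stated bound. The functions obtained for different $\alpha$ agree by uniqueness of analytic continuation. This proves Theorem~5.

\medskip
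Now let $\delta(\tau)$ be a positive piecewise linear function on $[-l,l]$ with $\delta^2+\tau^2>l^2$. If $b'>0$, we assume that $\delta\ge2l$. Put
$$
\gamma(\tau)=\frac{\delta}{\sqrt{\delta^2+\tau^2-l^2}},\qquad
\mu(\tau)=\sqrt{\frac{l^2-\tau^2}{\delta^2+\tau^2-2l^2}},
$$
with $\mu=0$ if $b'=0$.

\head{Theorem 6:} {\it For every $\epsilon>0$, there are $C$ and $N$ such that
$$
|(T,f)|\le C\sup(1+\|z\|)^N|f(z)|,\qquad f\in A_\infty(\oR^{4(n-1)}),
$$
where the supremum is over the points $z=(\zeta,\zeta')$ satisfying
\begin{gather}
\zeta=(t+i\tau,\boldsymbol\xi),\quad\boldsymbol\xi\in\oR^3,\quad|\tau|\le l,\quad|\boldsymbol\xi|\le|t|+\delta(\tau),\label{set1}\\
\Im\zeta_j'^{\,0}=-(\gamma b_j+\mu b'+\epsilon),\qquad|\Im\zeta_j'^{\,m}|\le\gamma b'\quad(m=1,2,3).\label{set2}
\end{gather}

Proof:} Admissibility survives a small decrease of $l$, and we apply Theorem~5 with such a smaller value. Let $\zeta=(t+i\tau,\boldsymbol\xi)$, where $|\tau|\le l$ and $\boldsymbol\xi=(|t|+\delta)\mathbf n$. For the moment, $\delta$ is any positive number with $\varrho=\sqrt{\delta^2+\tau^2}>l$. Define $\alpha$ by $\sin\alpha=l/\varrho$, and consider the shifted hyperbola
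$$
\zeta(\vartheta)=(t,|t|\mathbf n)+\varrho\Lambda(\vartheta)\mathbf n,\qquad|\vartheta_2|\le\alpha.
$$
It passes through $\zeta$ at $\vartheta_*=i\arcsin(\tau/\varrho)$.

We first check that it lies in the domain of $F_g$. In light-cone coordinates, $\zeta_\theta$ is $(u,v)=(\rho e^\theta,\rho e^{-\theta})$, and the hyperbola is
$$
u=|t|+t+\varrho e^\vartheta,\qquad v=|t|-t+\varrho e^{-\vartheta}.
$$
Both $\arg u$ and $-\arg v$ lie between $0$ and $\vartheta_2$. Hence $|\theta_2|\le\alpha$ and $|\arg\rho|<\pi/4$. For numbers in the right half-plane, we have
\begin{equation}
(\Re\sqrt{uv})^2=\tfrac12(|uv|+\Re uv)\ge\Re u\,\Re v .
\label{uv}
\end{equation}
Applied to $ue^{-\vartheta}$ and $ve^\vartheta$, this gives $\rho_1\ge\varrho$. So the hyperbola lies in the region $\rho\in P_{\alpha'}$, $|\theta_2|\le\alpha'$ for some $\alpha'<\pi/2$. Thus $\log|F_g(\zeta(\vartheta))|$ is subharmonic and at most $Ce^{|\vartheta_1|}$ in a strip of width less than $\pi$. It is therefore dominated by the Poisson integral of its boundary values.

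Now take $\delta=\delta(\tau)$. Suppose that $\|\check g\|_{C^N}\le1$ and that $\check g$ is supported within distance $1$ of a point $p\in(\bar\oV^+)^{n-2}$. For $\vartheta_2=\mp\alpha$, the imaginary part of $\pm\zeta(\vartheta)$ is $-l\Lambda(\vartheta_1)e_0$. Applying~\eqref{w1} in the boosted frame, we find that on the boundary
$$
\log|F_g(\zeta(\vartheta))|\le N\log(1+\|\zeta\|+\|p\|)+C\cosh\vartheta_1+\omega_1(\Lambda(-\vartheta_1)p).
$$
The time component of $\Lambda(-\vartheta_1)p_j$ is $p_j^0\cosh\vartheta_1-\mathbf n\cdot\mathbf p_j\sinh\vartheta_1$. Its spatial part has length at most $|\mathbf p_j|\cosh\vartheta_1+p_j^0|\sinh\vartheta_1|$. At $\vartheta_*$, the Poisson integrals of $\sinh\vartheta_1$, $\cosh\vartheta_1$ and (for $b'>0$) $\sinh^2\vartheta_1$ are, respectively,
$$
0,\qquad\frac{\cos|\vartheta_*|}{\cos\alpha}=\gamma,\qquad\frac12\left(\frac{\cos2|\vartheta_*|}{\cos2\alpha}-1\right)=\mu^2 .
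$$
By the Schwarz inequality, that of $|\sinh\vartheta_1|$ is at most $\mu$. Therefore
$$
|F_g(\zeta)|\le C(1+\|\zeta\|+\|p\|)^Ne^{\omega_\tau(p)},
$$
where
$$
\omega_\tau(p)=\sum_{j\ne k}\bigl[(\gamma b_j+\mu b')p_j^0+\gamma b'|\mathbf p_j|\bigr].
$$
The constants are uniform in $t$, $\tau$, $\mathbf n$ and $p$. A general $\check g$ is decomposed by a lattice partition of unity into pieces of diameter at most $1$. The pieces that miss the cone contribute zero. Summing over the others and increasing $N$, we get
\begin{equation}
|F_g(\zeta)|\le C(1+\|\zeta\|)^N|\check g|_{\omega_\tau,N}.
\label{Fg}
\end{equation}
For $|\tau|=l$ we have $\gamma=1$ and $\mu=0$, so this agrees with~\eqref{w1}.

By density, it suffices to prove the theorem for finite sums $f=\sum f_i\otimes g_i$ with $f_i\in A_\infty(\oR^4)$ and $\check g_i\in C_0^\infty$. For such $f$,
$$
(T,f)=\int d\boldsymbol\xi\left[\int_{\tau=-l}w_{f(\zeta,\cdot)}(\zeta)\,d\zeta^0-\int_{\tau=l}w_{f(\zeta,\cdot)}(-\zeta)\,d\zeta^0\right].
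$$
For fixed $\boldsymbol\xi$, the function $F_{f(\zeta,\cdot)}(\zeta)$ continues both integrands across the compact set $|\tau|\le l$, $|t|\le|\boldsymbol\xi|-\delta(\tau)$. By Cauchy's theorem, we may replace the horizontal parts of its boundary by the lateral parts. The new contour lies in the set~\eqref{set1}, and on it we use~\eqref{w1} and~\eqref{Fg}.

It remains to estimate the Fourier transform of $g=f(\zeta,\cdot)$. We shift the $\xi'$-integration to the imaginary parts~\eqref{set2}, giving the spatial components the maximal modulus and the signs of those of $q'$. This produces a factor at most $\exp(-\omega_\tau(q')-\epsilon\sum q_j^0)$, whose second part absorbs the powers of $q'$. Hence $|\check g|_{\omega_\tau,N}$ is bounded by the weighted supremum of $|f(\zeta,\cdot)|$ over~\eqref{set2}. A further increase of $N$ makes the $\zeta$-integral converge. Theorem~6 is proved.

\section{Proof of the reconstruction theorem}

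We first relate matrix elements to $T$. Let $\Phi$ and $\Psi$ be vectors~\eqref{vec} with entire test functions $h^*(z)=\overline{h(\bar z)}$ and $g$. Then the matrix element of the commutator smeared with $f\in A_\infty(\oR^8)$ is $(T_{n,k},\tilde f)$ for suitable $n,k$, where
\begin{multline*}
\tilde f(\zeta,\zeta')=\int_{\oR^4}h(X+\zeta'_{k-1},-\zeta'_{k-2},\dots,-\zeta'_1)\,f(X+\zeta/2,X-\zeta/2)\\
\times g(X-\zeta'_{k+1},\zeta'_{k+2},\dots,\zeta'_{n-1})\,dX .
\end{multline*}
If $\Phi$ or $\Psi$ is the vacuum, then the corresponding factor is absent. Suppose that $\zeta$ lies in the closure of $\tilde\oV^l$. Suppose also that the components of $\Im\zeta'_j$ are bounded by $3l'/2$ for $j=k\pm1$ and by $l'$ otherwise. Then $(X+\zeta/2,X-\zeta/2)$ lies in the closure of $\tilde\oW^{l/2}$, and
\begin{equation}
(1+\|z\|)^N|\tilde f(z)|\le C\,\|h\|\,\|g\|\,\|f\|_{\oW,l/2,N'},
\label{matrix}
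\end{equation}
where $\|h\|$ and $\|g\|$ are continuous norms on $A_{3\ell'/2,\ell'}$ for any $\ell'>l'$.

\medskip
{\it Proof of Theorem~1:} The implications (i)$\Rightarrow$(ii)$\Rightarrow$(iii) and (iv)$\Rightarrow$(v) are immediate. Estimate~\eqref{matrix} gives (v)$\Rightarrow$(iii), and Theorem~4 gives (vii)$\Rightarrow$(vi).

(iii)$\Rightarrow$(vii). Let $B(f;g_1,\dots,g_{n-2})$ be the expectation value in which the commutator is smeared with $f$ and the other fields with the $g_j$. The closed sets
$$
\{(g_j)\colon|B(f;g_1,\dots,g_{n-2})|\le m\|f\|_{\oW,m,m}\text{ for all }f\},\qquad m=1,2,\dots,
$$
cover the Fr\'echet space $A_\infty(\oR^4)^{n-2}$. By Baire's theorem, one of them has an interior point. Multilinearity then gives $|B|\le C\|f\|_{\oW,m,m}\prod\|g_j\|$ with a continuous norm on the $g_j$. The distance from $(x_k,x_{k+1})$ to $\oW$ is at least $d(x)/2$. Inserting Gaussians, we obtain
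$$
|T^s(x)|\le C_s(1+\|x\|)^Ne^{-d(x)^2/20s}\qquad\text{for }d(x)\ge0.
$$
Since $s$ is arbitrary, (G) follows.

(vi)$\Rightarrow$(i). Apply Theorem~6 to the triple $(l,(2+\sqrt6)l,0)$, with $\delta=2l-|\tau|$. The set~\eqref{set1} lies in the closure of $\tilde\oV^l$. Indeed, a real shift of $t$ by $l-|\tau|$ away from the origin and a shift of $\boldsymbol\xi$ by at most $l$ lead into the cone. Since $3(l^2-\tau^2)\le(2l-|\tau|)^2$, we have $\gamma\le\sqrt{3/2}$. Hence $\gamma b<6l$ and $\gamma b_{k\pm1}<9l$. So~\eqref{matrix} applies with $l'=6l$, and by density the estimate extends to all vectors of $D_{6\ell}$.

(vi)$\Rightarrow$(iv). Apply Theorem~6 to the triple $(2l,l,\sqrt3\,l)$, with $\delta=6l$. Now $|\tau|\le2l$ and $b_{k\pm1}=2l$. The set~\eqref{set1} lies in the closure of $\tilde\oV^{10l/3}$, because $6=8/3+10/3$ and $(8/3)^2+2^2=(10/3)^2$. We have
$$
\gamma\le6/\sqrt{32},\qquad\mu b'\le\sqrt{3(4l^2-\tau^2)/28}.
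$$
In the original variables, $z_{k\pm1}=\zeta'_{k\pm1}-\zeta/2$. By the Schwarz inequality, all $|\Im z_j^0|$, $j\ne k$, are therefore at most
$$
2\gamma l+\mu b'+|\tau|/2+\epsilon\le\bigl(3/\sqrt2+\sqrt{10/7}\bigr)l+\epsilon<10l/3
$$
for small $\epsilon$. The spatial components of $\Im z_j$ are at most $\sqrt3\,\gamma l<2l$. So $T$ is bounded by a norm of $A_{10\ell/3}(V_{(k)})$. This completes the proof.

\medskip
{\it Proof of Theorem~2:} The two new conditions imply (v) and (ii), respectively. Conversely, assume (S) and apply Theorem~6 to $(l,l,0)$. With $\delta=2l-|\tau|$, we have $\gamma\le\sqrt{3/2}<5/4$, and~\eqref{matrix} gives $\ell$-quasilocality on $D_{5\ell/4}$.

With $\delta=2l$, the set~\eqref{set1} lies in the closure of $\tilde\oV^{2l}$. Put $s=\tau/l$, so that $\gamma=2/\sqrt{3+s^2}<2$. Then
$$
-\Im z^0_{k\pm1}=l\left(\frac3{\sqrt{3+s^2}}+\frac s2\right)+\epsilon .
$$
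The function in parentheses has derivative at least $1/2-3/8$ on $[-1,1]$, and so it increases from $1$ to $2$. All imaginary parts are thus at most $2l+\epsilon<2\ell$, which proves (a.7.2)$_{2\ell}$.

\medskip
{\it Proof of Corollary~1:} A tempered field satisfies (a.7.1)$_\ell$ for every $\ell$, so (ii) holds for every $\ell$. Let $K$ be a compact set disjoint from $\bar\oW$. If $\ell$ is small, then the Gaussians centered in $K$ tend to zero in $A_{\ell/2}(\oW)$ uniformly as $s\to0$. Hence the matrix elements of the commutator are supported in $\bar\oW$.

\medskip
{\it Proof of Corollary~2:} For an open cone $U$, the space $S^\beta(U)$ is the inductive limit, as $B\to\infty$, of the Fr\'echet spaces with the norms
$$
\sup_\kappa\sup_{x\in U}(1+\|x\|)^N|\partial^\kappa f(x)|\,B^{-|\kappa|}\kappa^{-\beta\kappa},\qquad N=0,1,\dots .
$$
Asymptotic commutativity~\cite{FS92} means that the matrix elements of the commutator, between states generated with test functions in $S^\beta$, are continuous in the topology of $S^\beta(U)$ for every $U\supset\bar\oW\setminus\{0\}$.

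Let $\beta\ge1/2$. The Gaussian $\mathcal G$ of parameter $s$ satisfies
$$
|\partial^\kappa\mathcal G(x)|\le CB^{|\kappa|}\kappa^{\kappa/2}e^{-\|x\|^2/8s}
$$
with $B$ depending on $s$. Given $\epsilon$, choose $U$ so that $(x_k,x_{k+1})$ is at distance at least $d(x)/4$ from $U$ whenever $d(x)\ge\epsilon\|x\|$. The Baire argument above, applied with this $U$ and this $B$, gives (G).

If $\beta<1/2$, then $\Box^{2j}$ costs a factor $C^jj^{4\beta j}$ in these norms, after a fixed enlargement of $B$. So the series for $\cos(a\Box)$ defines a continuous operator on $S^\beta(U)$. Model~III below is obtained by applying this operator to a local field. It therefore commutes asymptotically, although it violates (i)--(vii).

\head{Lemma 3:} {\it Suppose that each $W_n$ is a pointwise limit, on some $A_l(\oR^{4(n-1)})$ with $l<\infty$, of the Wightman functionals of local tempered fields. Then (S) holds.

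Proof:} Local fields satisfy (iii) and hence (S). If $L>3l$, then $W(z)$, $z\in\mathcal T$, is the value of $W$ at an element of $A_l$. So the analytic functions converge at each point of $\mathcal T^{\rm ext}$, and the identity $I_y=0$ passes to the limit.

\section{Models showing optimality}

Let $\phi_M$ and $\phi'_M$, $M=1,2,\dots$, be independent free neutral scalar fields of mass $M$. We consider the fields
\begin{equation}
\varphi=\sum_M\bigl\{c_M(\phi_M+\phi'_M)+H_M(-\Box):\!\phi_M\phi'_M\!:\bigr\}
\label{model}
\end{equation}
with entire form factors $H_M$. There are three choices.

\medskip
{\it Model I.} $c_M=e^{rM}$ and $H_M=e^{2rM}$, where $r>0$.

\medskip
{\it Model II.} $c_M=e^{rM}$ and
$$
H_M(t)=\cosh\bigl(r\sqrt{4M^2-t}\bigr)\,\Pi\!\left(\frac{\sqrt{-t}}{\lambda M}\right)^{\lfloor2r\lambda M/\pi\rfloor},
$$
where $\Pi$ is the even polynomial
$$
\Pi(x)=\frac12\sum_\pm\prod_{j=1}^J\left(1\pm\frac{ix}j\right).
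$$
We have $\Pi(i)=(J+1)/2$. The product formula for $\sinh$ gives $|\Pi(x)|\le e^{\pi|x|/2}$ for real $x$. We fix $J$ with $\log\Pi(i)\ge9\pi$. Then we fix $\lambda\in(0,1/2)$ so small that $(1+y)^J\le e^{\pi y/2}$ for $y\ge2/\lambda$. The second factor of $H_M$ is then bounded by $e^{r\sqrt{|t|}}$ both for $t\le0$ and for $t\ge4M^2$, but it is large in the gap between these regions.

\medskip
{\it Model III.} Only $M=1$ occurs, $c_1=\cos a$, and $H_1(t)=\cos at$, where $0<a<1$. Thus $\varphi=\cos(a\Box)\psi$ with the local field $\psi=\phi_1+\phi'_1+:\!\phi_1\phi'_1\!:$.

\head{Lemma 4:} {\it All three models satisfy (a.1)--(a.6), and Model~III is tempered. For $\ell>2r$, Model~I satisfies (E)$_\ell$ and Model~II satisfies (a.7.1)$_\ell$. Models~I and~II satisfy (S).

Proof:} For Model~III, note that $\cos(ap^2)$ is a Lorentz invariant multiplier of the Schwartz space.

For the others, Wick's theorem writes $\hat W_n$ as a finite sum over graphs. The product of the vertex factors is summed over the masses and integrated over the on-shell momenta of the lines. Here $q_j$ is the total momentum of the lines joining $\{1,\dots,j\}$ to $\{j+1,\dots,n\}$. All masses and momenta are bounded by $\sum q_j^0$, so without the vertex factors we would get a tempered measure.

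In Model~I, the factor at the $j$th vertex is at most $\exp r(q^0_{j-1}+q^0_j)$. This gives (E)$_\ell$.

For Model~II, put $[q]=q^0+|\mathbf q|\le|q|_1$. This quantity does not decrease when a vector of $\bar\oV^+$ is added to $q$. We claim that the factor at the $j$th vertex is at most $\exp r([q_{j-1}]+[q_j])$. This is clear for a linear vertex. If two momenta $p,p'$ are both created or both annihilated, then $t=(p+p')^2\ge4M^2$ and
$$
|H_M(t)|\le e^{r\sqrt t}\le e^{r[p+p']}.
$$
If one is created and the other annihilated, then $t=-4M^2\sinh^2(y/2)$, where $y\ge0$ is their relative rapidity. In this case
$$
\log|H_M(t)|\le2rM\bigl(\cosh(y/2)+\sinh(y/2)\bigr)=2rMe^{y/2}\le r([p]+[p']).
$$
The last step uses that $\log([p]/M)$ is the rapidity of $p$, the triangle inequality for rapidities, and the inequality of means. So $\hat W_n$ has growth $2r|q|_1$.

Truncating the sum over $M$ and the Taylor series of $\cosh$ gives local Wick polynomials. Their vertex factors are uniformly bounded by $\exp C(q^0_{j-1}+q^0_j)$. By dominated convergence, their Wightman functionals converge as required in Lemma~3, and the vectors~\eqref{vec} converge in Fock space. This gives (S) and (a.1)--(a.5). The cluster property holds because spacelike translations in Fock space tend weakly to the vacuum projection. The lemma is proved.

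\head{Lemma 5:} {\it If a model~\eqref{model} satisfies (a.7.2)$_{\ell'}$, then there are $l<\ell'$, $C$ and $N$ such that, for all $M$, all $E\in\oC\setminus\{0\}$, and $t=2M(M-E)$,}
$$
c_M^2\,|(t-M^2)H_M(t)|\le C(M+|E|)^N\exp\bigl\{l\bigl(M+3|M-E|+3|E^2-M^2|^{1/2}\bigr)\bigr\}.
$$

The proof is given in the Appendix.

\medskip
{\it Proof of Theorem~3:} (a) Take Model~I with $\ell'\le4r<2\ell$. If (a.7.2)$_{\ell'}$ held, then Lemma~5 with $E=M\to\infty$ would give $4r<\ell'$. So it fails.

To prove quasilocality on $D_\ell$, let $2r<l<\ell$. In position space, each line of a graph contributes
$$
e^{2rM}\,\frac{MK_1(M\sqrt{-z^2})}{4\pi^2\sqrt{-z^2}},
$$
where $z$ is the difference of its endpoints and $K_1$ is the modified Bessel function. This is $O(Me^{(2r-l)M})$ wherever $\Re\sqrt{-z^2}\ge l$. By~\eqref{uv}, the latter inequality holds for real $\mathbf z$ in two cases: if $|\Im z^0|\ge l$, and if $z$ lies in the region crossed by the contour in the proof of Theorem~6, with $\delta=2l-|\tau|$.

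Put $\Im\zeta'_{k\pm1}=-(3l/2)e_0$ and $\Im\zeta'_j=-le_0$ otherwise. For $|\tau|\le l$, the first case applies to every line except those joining $x_k$ to $x_{k+1}$. So the Wick series is bounded and holomorphic on that region and on the lines $|\tau|=l$. On the region it is even in $\zeta$, because the set of graphs is invariant under the transposition. The same contour deformation now gives the estimate of Theorem~6 with $b=l$, $b'=0$, $\epsilon=0$ and $\gamma$ replaced by $1$. Then~\eqref{matrix} with $l'=l$ gives $\ell$-quasilocality on $D_\ell$.

(b) In Model~II, take $E=M(1-\lambda^2/2)$, so that $t=\lambda^2M^2$. The exponent in Lemma~5 is at most $lM(1+4\lambda)$. On the other hand,
$$
\lim_{M\to\infty}\frac{\log(c_M^2H_M(t))}M=2r+r\sqrt{4-\lambda^2}+\frac{2r\lambda}\pi\log\Pi(i)\ge r(4+17\lambda).
$$
Hence (a.7.2)$_{\ell'}$ requires $\ell'>r(4+17\lambda)/(1+4\lambda)$. The coefficient of $r$ exceeds $4$ and does not depend on $r$. So for $r<\ell/2$ close enough to $\ell/2$, condition (a.7.2)$_{2\ell}$ fails, whereas (a.7.1)$_\ell$ and (S) hold by Lemma~4. The last assertion follows from~\eqref{old}.

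(c) Take Model~III with $a<1/(40A)$, and let $s=a$. Then $\varphi_s$ is $\psi$ smeared with a sum of two complex Gaussians, each of modulus $Ce^{-\|x\|^2/8a}$. Since $\psi$ is local and $(x_k,x_{k+1})$ is at distance at least $d(x)/2$ from $\oW$, we get $|T^s(x)|\le Ce^{-d(x)^2/40a}$ for $d(x)\ge\epsilon\|x\|$. This gives~\eqref{G}.

If (i)--(vii) held for some $\ell$, then by temperedness and Theorem~1 we would have (a.7.2)$_{\ell'}$ for every $\ell'>0$. But Lemma~5 with $E=iy$, $y\to\infty$, gives $2a<6\ell'$. This contradiction completes the proof.

\section{Concluding remarks}

The implications between (iv)--(vii) use only Lorentz invariance, the spectral condition and the growth bounds. Positivity serves to construct the field. Moreover, the proof of (ii) needs the length $\ell$ in only one variable at a time. Suppose that, for each $k$, the functional $\hat W_n$ has growth $l|q_k|_1+L\sum_{j\ne k}|q_j|_1$ with some $l<\ell$ and $L<\infty$. This is the growth condition of~\cite{BN}, in the form described in~\cite{I}. The proof of Lemma~2 then gives an admissible triple $(l',b,0)$ with $l'<\ell$, and Theorem~6 again derives (ii) from (S) or (G). So in that scheme too, the carrier of the commutator on $D$ is controlled by $\ell$ alone.

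Two constants remain undetermined. Under (a.7.1)$_\ell$, the best factor in (iv) is strictly greater than $2$ and at most $10/3$, and we have not found its exact value. Under (E)$_\ell$, the factor $2$ is exact, but we do not know whether $D_{5\ell/4}$ can be replaced by $D_\ell$.

\section*{Appendix: Proof of Lemma 5}

We use the original variables, with $n=3$ and $k=1$. Only graphs with two linear vertices and one bilinear vertex contribute. Put $\varepsilon_M(p)=\operatorname{sgn}p^0\,\delta(p^2-M^2)$ and $\delta^+_M(p)=\theta(p^0)\delta(p^2-M^2)$. Up to a nonzero constant,
$$
\hat T=\sum_Mc_M^2\,\delta_M^+(q_2)\bigl\{H_M((q_1-q_2)^2)\,\varepsilon_M(q_1)-H_M(q_1^2)\,\varepsilon_M(q_2-q_1)\bigr\}.
$$
Let $T$ be bounded by a norm $\|\cdot\|_{V_{(1)},l_0,N}$, and let $l_0<l<\ell'$. Choose $\chi\ge0$ smooth, with $\chi(0)>0$ and with support in a small ball. Let $\Lambda_p$ be the pure boost taking $e_0$ to the direction of $p$. For $f\in A_\infty(\oR^4)$, define $f_M$ by
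$$
\check f_M(q_1,q_2)=(q_1^2-M^2)\,\check f(\Lambda_{q_2}^{-1}q_1)\,\chi(q_2-Me_0).
$$
The last factor selects the mass $M$, and the first factor annihilates the first term of $\hat T$. Put $R(t)=(t-M^2)H_M(t)$. By Lorentz invariance, $|(T,f_M)|\ge C^{-1}M^{-1}c_M^2|U(f)|$, where
$$
U(f)=\int\varepsilon_M(p)\,R\bigl(2M(M-p^0)\bigr)\,\check f(Me_0-p)\,dp .
$$
In position space, $f_M$ is a constant multiple of
$$
(\Box_1+M^2)\int f(\Lambda_p^{-1}z_1)\,\chi(p-Me_0)\,e^{ip\cdot z_2}\,dp .
$$
If the ball is small enough, then the boosts involved map $\tilde\oV^{l_0}$ into $\tilde\oV^{l_1}$ with a fixed $l_1<l$. Integration by parts in $p$ and Cauchy's inequalities give
$$
\|f_M\|_{V_{(1)},l_0,N}\le CM^2e^{lM}\|f\|_{\oV,l,N'}.
$$
Therefore
\begin{equation}
c_M^2|U(f)|\le CM^3e^{lM}\|f\|_{\oV,l,N'}.
\label{app}
\end{equation}

Let $\varkappa^2=E^2-M^2$, $K=1+|\varkappa|+|M-E|$, and $B=K/2l$. We take
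$$
f(\xi)=e^{i\varkappa\xi^1-\epsilon\boldsymbol\xi^2}\psi(\xi^0),\qquad
\check\psi(q^0)=(q^0-M-E)\,e^{-(q^0-M+E)^2/4B}.
$$
Up to a constant, $U(f)$ is a Gaussian average, centered at $\mathbf p=\varkappa e_1$, of the function
$$
\frac1{2p^0}\sum_\pm\pm R\bigl(2M(M\mp p^0)\bigr)\check\psi(M\mp p^0),\qquad p^0=\sqrt{M^2+\mathbf p^2}.
$$
This function is even in $p^0$. It is therefore entire in $\mathbf p$, and it is bounded by $Ce^{C\|\mathbf p\|^2}$. Shifting the contour and letting $\epsilon\to0$, we find that the average tends to its value at the center. Since $\check\psi(M+E)=0$, this value is $-R(2M(M-E))$.

Finally, $\psi(z^0)$ is $e^{i(M-E)z^0-B(z^0)^2}$ times a linear function whose coefficients are polynomially bounded in $M$ and $E$. On $\tilde\oV^l$, with $x=|\Re z^0|$, all components of $z$ have modulus at most $x+2l$, and $|\Im z^0|\le l$. The term $1$ in $K$ absorbs the polynomial weights. Hence, for $0<\epsilon\le1$,
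\begin{align*}
\|f\|_{\oV,l,N'}&\le C(M+|E|)^N\sup_{x\ge0}\exp\{K(x+2l)-Bx^2+Bl^2\}\\
&=C(M+|E|)^Ne^{3lK}.
\end{align*}
Substituting this in~\eqref{app} proves the lemma.

\begin{thebibliography}{99}

\bibitem{SW} R.~F.~Streater and A.~S.~Wightman, {\it PCT, Spin and Statistics, and All That} (Benjamin, New York, 1964).

\bibitem{IF} M.~Z.~Iofa and V.~Ya.~Fainberg, Sov. Phys. JETP {\bf29}, 880 (1969); Theor. Math. Phys. {\bf1}, 143 (1969).

\bibitem{FS78} V.~Ya.~Fainberg and M.~A.~Soloviev, ``How can local properties be described in field theories without strict locality?'' Ann. Phys. {\bf113}, 421 (1978).

\bibitem{BN} E.~Br\"uning and S.~Nagamachi, ``Relativistic quantum field theory with a fundamental length,'' J. Math. Phys. {\bf45}, 2199 (2004).

\bibitem{FS92} V.~Ya.~Fainberg and M.~A.~Soloviev, ``Nonlocalizability and asymptotical commutativity,'' Theor. Math. Phys. {\bf93}, 1438 (1992), arXiv:hep-th/9211099.

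\bibitem{S} M.~A.~Soloviev, ``Reconstruction in quantum field theory with a fundamental length,'' arXiv:1012.3546.

\bibitem{I} M.~A.~Soloviev, ``Quantum field theory with a fundamental length: A general mathematical framework,'' J. Math. Phys. {\bf50}, 123519 (2009), arXiv:0912.0595.

\bibitem{BP} H.-J.~Borchers and K.~Pohlmeyer, ``Eine scheinbare Abschw\"achung der Lokalit\"atsbedingung II,'' Commun. Math. Phys. {\bf8}, 269 (1968).

\bibitem{BEG} J.~Bros, H.~Epstein, and V.~Glaser, ``On the connection between analyticity and Lorentz covariance of Wightman functions,'' Commun. Math. Phys. {\bf6}, 77 (1967).

\bibitem{S99} M.~A.~Soloviev, ``PCT, spin and statistics, and analytic wave front set,'' arXiv:hep-th/0605243.

\bibitem{S14} M.~A.~Soloviev, ``Wedge locality and asymptotic commutativity,'' arXiv:1312.5656.

\end{thebibliography}

\end{document}
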